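# Fractional level repulsion of localized chaotic eigenstates in mixed-type systems: a derivation in the random matrix model of partial barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The localized chaotic eigenstates of mixed-type billiards show a fractional level repulsion $P(S)\propto S^\beta$, where $\beta$ is found by fitting the Brody distribution (Batistić and Robnik 2013). We derive the repulsion from the localization. For unitary ensembles with random site phases we prove that $\beta$ is twice the exponent governing the small eigenvector intensities. For an arbitrary random matrix network of chaotic regions separated by partial barriers, we bound the cumulative spacing distribution from both sides in terms of the weights of the eigenstates in the regions. The constants do not depend on the dimension or on the fluxes. On trees we find the limiting law of these weights exactly, and obtain $\beta$ from the classical areas and fluxes without any fit. A finite tree gives linear repulsion with an explicit logarithmic factor, self-similar trees give every $\beta\in(0,1)$, and geometrically decreasing fluxes give a repulsion weaker than any power. The spacing tail has a Gaussian upper bound, so the Brody law with $\beta<1$ is never exact on these trees.

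## 1. Introduction

The semiclassical spectrum of a generic Hamilton system is expected to split into regular and chaotic sequences, as proposed by Percival [1] and by Berry and Robnik [2]. The regular sequence should be Poissonian. The chaotic one should follow random matrix theory [3], provided that the Heisenberg time $t_H$ exceeds the classical transport time $t_T$. When $\alpha=t_H/t_T$ is small, the chaotic eigenstates are **dynamically localized** and their levels repel more weakly.

Batistić and Robnik [4] separated 587654 eigenstates of a mixed-type billiard by means of Poincaré Husimi functions. The spacings of the chaotic levels were fitted very accurately by the Brody distribution [5], whose cumulative form is

$$W_B(S)=1-\exp(-C\,S^{1+\beta}),\tag{1}$$

with $\beta\approx0.45$. They left two problems open: to derive this behaviour, and to relate $\beta$ to the localization of the eigenstates.

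Later work along this line has been empirical. The same authors found a numerical relation between $\beta$ and an entropy measure of localization [6], like that of Izrailev for the kicked rotator [7]. They attributed the weak repulsion to partial barriers such as cantori. Brody fits have since been used for the stadium [8] and for mushroom billiards [9].

Fractional exponents have been derived in other settings. They occur for $2\times2$ matrices with specially distributed entries [10, 11]. Bäcker, Ketzmerick, Löck and Mertig [12] obtained them perturbatively from tunneling between regular and chaotic states, which does not account for a separated chaotic sequence. The closest rigorous results concern one-dimensional operators with critically decaying randomness, which have the statistics of the $\beta$-ensembles [13, 14]. In the matrix models of those ensembles the intensity at one end site has a $\chi^2_\beta$ law [15].

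Partial barriers [16] divide a chaotic component into regions, commonly modelled as a Markov chain [17] or tree [18]. Bohigas, Tomsovic and Ullmo [19] represented such regions by coupled random matrices. Michler, Bäcker, Ketzmerick, Stöckmann and Tomsovic [20] introduced, for a single barrier, the unitary channel model which we use here. To our knowledge its level repulsion has not been derived, and no general theorem has identified the repulsion exponent with an eigenvector exponent.

In this paper we prove such a theorem and solve the small-spacing problem for trees of barriers. For example, let each region have $b$ daughters, smaller by a factor $\omega<1/b$, and let each barrier pass one Planck cell per step. Then $\beta$ is the root in $(0,1)$ of

$$b\,\omega^{1+\beta/2}\,(1+\beta)=\cos\frac{\pi\beta}{2}.\tag{2}$$

All our statements are theorems about random matrices. Their application to an individual billiard rests on the usual random matrix hypothesis.

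One of our tools is the spectral averaging of rank one perturbations [21]. The idea of bounding small gaps from above by interlacing and eigenvector estimates appears in the work of Nguyen, Tao and Vu on Wigner matrices [22]. Here we obtain matching upper and lower bounds.

Section 2 defines the model. In section 3 we relate the spacings to the eigenstates, and in section 4 we calculate the eigenstates on trees. Section 5 gives the resulting repulsion laws and section 6 the conclusions. Three auxiliary calculations are placed in the appendices.

## 2. The model and the formulation of the problem

Let $U$ be a random $N\times N$ unitary matrix, $N\ge2$, whose spectrum is almost surely simple. We think of it as a quantized Poincaré map, and call the basis vectors $e_x$ sites. Its eigenphases $\theta_a$ are ordered cyclically and its normalized eigenvectors are $\psi_a$. The unfolded spacings and the intensities are

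$$S_a=\frac{N}{2\pi}(\theta_{a+1}-\theta_a),\qquad p_a(x)=|\psi_a(x)|^2,\qquad y_a(x)=Np_a(x).$$

The symbols $\langle\cdot\rangle$ and Prob include a uniform choice of the level $a$, whereas $\mathbb E$ is the plain ensemble average. A semicolon restricts an average to an event, and $\asymp$ means equality up to bounded positive factors. We put

$$W(S)={\rm Prob}(S_a\le S),\qquad F_x(y)={\rm Prob}(y_a(x)\le y),\qquad F=\frac1N\sum_xF_x.\tag{3}$$

In agreement with (1), the repulsion exponent is defined by

$$1+\beta=\liminf_{S\to0}\frac{\ln W(S)}{\ln S}.\tag{4}$$

Let $D_\varphi$ multiply the component $x$ by $e^{{\rm i}\varphi/2}$. We call the site $x$ **free** if $U^\varphi=D_\varphi UD_\varphi$ has the same law as $U$ for every $\varphi$. All sites are free if $U=DU'D$, where $U'$ is fixed and $D$ is diagonal with independent uniform phases. The finite kicked rotator with random rotation phases is of this form.

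A **network** consists of regions $i$ with $N_i$ sites each, and has

$$U=\Pi\,U_0,\qquad U_0=\bigoplus_iU_i.\tag{5}$$

The $U_i$ are independent matrices from the circular orthogonal ensemble (COE). A *channel* is a pair of sites in different regions, and the channels are disjoint. On a channel with transmission $T\in(0,1]$ the matrix $\Pi$ acts as

$$\begin{pmatrix}-\sqrt{1-T}&\sqrt T\\ \sqrt T&\sqrt{1-T}\end{pmatrix}.$$

On the remaining, *interior*, sites it is the identity. The sum of $T$ over the channels of a barrier is its flux in Planck cells. For two regions and $T=1$ this is the model of [20].

The interior sites are free. The spectrum is almost surely simple, because the discriminant is analytic in $U_0$ and is nonzero for a suitable diagonal $U_0$.

Let region $i$ have $M_i\ge4$ interior sites, and let $\rho_i=M_i/N$ be its relative area. The **weight** $w_i$ of an eigenstate is the sum of $p_a(x)$ over these sites, so that $\langle w_i\rangle=\rho_i$. It corresponds to the overlap of a Husimi function with the region. The measure of localization which governs the spacings will turn out to be

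$${\cal L}(S)=\sum_i\rho_i\left\langle\min\left(1,\frac{\rho_iS}{\sqrt{w_i}}\right)\right\rangle,\tag{6}$$

where the minimum is 1 if $w_i=0$.

We shall need one elementary estimate. If $v$ is uniform on the unit sphere of $\mathbb R^M$, $M\ge3$, then

$$\tfrac38\min(1,t)\le{\rm Prob}(\sqrt M|v_1|\le t)\le\min(1,t).\tag{7}$$

Indeed, the density of $\sqrt M|v_1|$ is nonincreasing and at most $\sqrt{2/\pi}$. The distribution function is thus concave, and it is at least $3/4$ at $t=2$ by Chebyshev's inequality.

Since (5) is conjugate to the symmetric matrix $\Pi^{1/2}U_0\Pi^{1/2}$, its eigenvectors can be taken real on the interior sites. The ensemble is invariant under real rotations of the interior sites of each region. Therefore (7) gives, for an interior site $x$ of region $i$,

$$\frac38\left\langle\min\left(1,\frac{\rho_it}{\sqrt{w_i}}\right)\right\rangle\le F_x(\rho_it^2)\le\left\langle\min\left(1,\frac{\rho_it}{\sqrt{w_i}}\right)\right\rangle.\tag{8}$$

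## 3. Relating the small spacings to the eigenstates

We fix a free site $x$ and omit it from the notation. Throughout this section $0<S\le1$ and $\delta=2\pi S/N\le\pi$.

The matrix $U^\varphi$ is conjugate, by a diagonal unitary matrix, to the rank one perturbation $D_\varphi^2U$. Levels with $p_a=0$ do not move with $\varphi$. The other levels solve the secular equation

$$f(\theta)\equiv\sum_ap_a\cot\frac{\theta-\theta_a}{2}=\cot\frac\varphi2.\tag{9}$$

Between consecutive poles $f$ decreases from $+\infty$ to $-\infty$. Hence every $\theta$ is a moving level for exactly one $\varphi(\theta)\in[0,2\pi)$, and the moving levels for different $\varphi$ interlace.

By first order perturbation theory, the velocity $d\theta/d\varphi$ of a level equals its current value of $p$. Differentiating (9) we get

$$\frac1p=\sin^2\frac\varphi2\,\sum_a\frac{p_a}{\sin^2((\theta-\theta_a)/2)}.$$

We keep one term, and start from $U^{\varphi'}$ in place of $U$. Any level $\theta$ of $U^\varphi$ and any level $\theta'$ of $U^{\varphi'}$ then satisfy

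$$p\,p'\,\sin^2\frac{\varphi-\varphi'}2\le\sin^2\frac{\theta-\theta'}2.\tag{10}$$

Since $x$ is free, we may also average over $\varphi$ and substitute $d\theta=p\,d\varphi$. For any function $\Phi\ge0$ this gives the spectral averaging formula

$$\langle y_a\,\Phi(U,\theta_a)\rangle=\mathbb E\int_0^{2\pi}\frac{d\theta}{2\pi}\,\Phi(U^{\varphi(\theta)},\theta).\tag{11}$$

*The upper bound.* Let $\Theta$ be the set of $\theta$ for which the level $\theta$ of $U^{\varphi(\theta)}$ has intensity $y\ge t$ and is followed by another level within the distance $\delta$. If $\theta\in\Theta$, then every $U^{\varphi'}$ has a level in $[\theta,\theta+\delta]$, because either the second level does not move or interlacing applies.

For one of the two values $\varphi'=0,\pi$ we have $\sin^2((\varphi(\theta)-\varphi')/2)\ge1/2$. By (10) the corresponding level has intensity $y'\le2\pi^2S^2/t$. Thus $\Theta$ is covered by arcs of length $\delta$, one for each level of $U$ or $U^\pi$ with so small an intensity. The mean number of these levels is $2NF_x(2\pi^2S^2/t)$, and (11) yields

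$$\langle y_a;\ S_a\le S,\ y_a\ge t\rangle\le2S\,F_x(2\pi^2S^2/t).\tag{12}$$

*The lower bound.* We introduce

$$B_a=\sum_{c\ne a}\frac{p_c}{\sin^2((\theta_c-\theta_a)/2)}.\tag{13}$$

Call the level $a$ *good* if $y_a\le3S^2B_a/(16N)$ and both its neighbours are farther away than $\delta$. Take a good level and any $\theta$ with $\delta/4\le\theta_a-\theta\le3\delta/4$. We have

$$\frac{f(\theta)-f(\theta+\delta)}{\sin(\delta/2)}=\sum_c\frac{p_c}{\sin\frac{\theta-\theta_c}2\,\sin\frac{\theta+\delta-\theta_c}2}.$$

For $c\ne a$ the denominator is positive. By the triangle inequality for chords, each of its factors has modulus at most $2|\sin((\theta_c-\theta_a)/2)|$. These terms therefore sum to at least $B_a/4$.

The term $c=a$ has modulus at most $16\pi^2p_a/(3\delta^2)$, since $\sin(z/2)\ge z/\pi$ on $[0,\pi]$. For a good level this is at most $B_a/4$, so that $f(\theta+\delta)\le f(\theta)$.

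If $p_a>0$, it follows that $f$ takes the value $f(\theta)$ again in $(\theta_a,\theta+\delta]$. If $p_a=0$, then $\theta_a$ itself is a level of $U^{\varphi(\theta)}$. In both cases the level $\theta$ is followed by another one within $\delta$.

Different good levels give disjoint sets of $\theta$, each of length $\delta/2$. Hence (11) implies

$$\langle y_a;\ S_a\le S\rangle\ge\frac S2\left[{\rm Prob}\left(y_a\le\frac{3S^2B_a}{16N}\right)-2W(S)\right].$$

We sum over the free sites and divide by $N$. The left side is then at most $W(S)$, and using $S\le1$ we obtain

$$W(S)\ge\frac{S}{4N}\sum_{x\ {\rm free}}{\rm Prob}\left(y_a(x)\le\frac{3S^2B_a(x)}{16N}\right).\tag{14}$$

These two bounds give our first result.

**(I) Repulsion and intensities.** *If all sites are free, then for $0<S\le1$*

$$\frac S4\,F\left(\frac{S^2}{11N}\right)\le W(S)\le4S\,F(4\pi^2S^2).\tag{15}$$

*In particular, at any fixed $N$ we have $\beta=2\liminf_{y\to0}\ln F(y)/\ln y$. Moreover, $W(S)\asymp S^{1+\nu}$ at small $S$ if and only if $F(y)\asymp y^{\nu/2}$ at small $y$.*

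For the upper bound, note that the sites with $y_a(x)\ge1/2$ carry at least half of the norm of any state, and sum (12) over $x$ with $t=1/2$. For the lower bound, use $B_a\ge1-p_a\ge1/2$ in (14).

For networks we can remove the factor $N$ from (15). To this end we describe an eigenstate as it is seen from one region.

Let $x$ be an interior site of region $i$. We call $\hat U=U^{\varphi(0)}$ the *tuned* matrix; it has the eigenvalue 1. The law of (5) is invariant under a global phase, so (11) becomes

$$\langle y_a\,\Phi(e^{-{\rm i}\theta_a}U)\rangle=\mathbb E\,\Phi(\hat U).\tag{16}$$

We label region $i$ by the block index 1 and all other regions by 2, and write $U_0=U_i\oplus U_{\rm env}$. Put

$$G=(U_{\rm env}^{-1}-\Pi_{22})^{-1},\qquad r=\Pi_{11}+\Pi_{12}G\,\Pi_{21},\qquad\sigma=r^{1/2},\qquad V=\sigma U_i\sigma.$$

The inverse exists almost surely, as it fails for only finitely many global phases of $U_{\rm env}$. The reflection matrix $r$ and its principal root $\sigma$ are symmetric and unitary, and they equal the identity on the interior sites. Hence $V$ is a COE matrix independent of $U_{\rm env}$.

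Eliminating block 2, we find that $(1-U)\xi=h$ is equivalent to

$$(1-V)\,\sigma^{-1}\xi_1=\tilde h\equiv\sigma^{-1}(h_1+\Pi_{12}Gh_2),\qquad U_{\rm env}\,\xi_2=G(h_2+\Pi_{21}U_i\xi_1).\tag{17}$$

Since $D_\varphi$ commutes with $\Pi$ and $\sigma$, the case $h=0$ shows that tuning $U$ is the same as tuning $V$. We now apply (16) to the COE itself, whose eigenvectors are Haar distributed and independent of its eigenphases. This gives

$$\hat V=O\,{\rm diag}(1,e^{{\rm i}\vartheta_2},\dots,e^{{\rm i}\vartheta_{N_i}})\,O^T.\tag{18}$$

Here $O$ has the Haar law on the orthogonal group weighted by $N_iO_{x1}^2$. The phase $\vartheta_2$ is a COE spacing, with mean $2\pi/N_i$. The three objects $O$, $(\vartheta_c)$ and $U_{\rm env}$ are independent.

Let $v,v'$ be the first two columns of $O$. By (17), the eigenvector $\psi$ of $\hat U$ with eigenvalue 1 has $\psi_1\propto\sigma v$, and is determined by $v$ and $U_{\rm env}$.

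Take $h=e_x-\overline{\psi(x)}\,\psi$, and let $\xi\perp\psi$ solve $(1-\hat U)\xi=h$. By (13), $B=4\|\xi\|^2$. The vector $\tilde h$ depends only on $v$ and $U_{\rm env}$, and $\tilde h(x)=1-p$. Projecting (17) on $v$ and on $v'$ we get

$$v\cdot{\rm Re}\,\tilde h=0,\qquad B\ge\frac{4\,(v'\cdot{\rm Re}\,\tilde h)^2}{\vartheta_2^2}.$$

Given $v$ and $U_{\rm env}$, the vector $v'$ is uniform on the unit sphere of $v^\perp$. By (7), $|v'\cdot{\rm Re}\,\tilde h|\ge(1-p)/(2\sqrt{N_i})$ with probability at least $1/2$. Independently, $\vartheta_2\le4\pi/N_i$ with probability at least $1/2$. Thus, conditionally on any value $0<p\le1/2$,

$${\rm Prob}\left(B\ge\frac{\rho_iN}{64\pi^2}\ \Big|\ p\right)\ge\frac14.$$

The weight $y_a$ in (16) does not affect this conditional probability, so the same estimate holds for a uniformly chosen level.

**(II) Repulsion and localization.** *For every network, every $0<S\le1$ and every $0<\eta\le1$,*

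$$\frac{S\,{\cal L}(S)}{2560}\le W(S)\le\frac{8\pi}{\eta^{3/2}}\,S\,{\cal L}(S)+{\rm Prob}\left(\max_iw_i<\eta\right).\tag{19}$$

For the lower bound, note that $1024\pi^2/3<3600$. The probability in (14) is therefore at least $\frac14F_x(\rho_iS^2/3600)$, the case $p=0$ being trivial. Now (8) gives the constant $\frac1{16}\cdot\frac38\cdot\frac1{60}=\frac1{2560}$.

For the upper bound, suppose that $w_i\ge\eta$. The interior sites of region $i$ with $y\ge\eta/(2\rho_i)$ then carry a weight of at least $\eta/2$. Summing (12) with these thresholds over all interior sites, and using (8), we get

$$\frac\eta2\,{\rm Prob}\left(S_a\le S,\ \max_iw_i\ge\eta\right)\le\frac{4\pi}{\sqrt\eta}\,S\,{\cal L}(S),$$

which proves (19).

As a check, uncoupled regions have $w_i\in\{0,1\}$ and ${\cal L}(0^+)=1-\sum_i\rho_i^2$. This is the Berry-Robnik value of the spacing density at zero [2]. Thus (19) extends their small-spacing law, up to constants, to arbitrary fluxes.

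## 4. Calculating the weights of the eigenstates on a tree

From now on the regions form a locally finite tree, finite or infinite, with root $o$ and areas $\rho_i>0$, $\sum_i\rho_i=1$. Each barrier $e$ has either $n_e$ channels with $T_e=1$, or one channel with $T_e<1$. This covers all integer fluxes and all fluxes below one Planck cell.

We take networks on finite subtrees which exhaust the tree, with $N\to\infty$ and $M_i/N\to\rho_i$. The fraction of channel sites then tends to zero. This limit keeps $\alpha$ fixed: two regions joined by $n$ channels with $T=1$ have $t_H=N$ and $1/t_T=n/N_1+n/N_2$, so that $\alpha\to n/(\rho_1\rho_2)$.

To the barriers we assign independent random variables

$$X_e=\mu_e\,\frac{\chi^2_{n_e}}{\chi^2_{n_e+2}},\qquad\mu_e=\frac{T_e}{|1-\sqrt{1-T_e}\,e^{{\rm i}\phi}|^2}.\tag{20}$$

Here $\phi$ is uniform on $[-\pi,\pi]$, and $\phi$ and the two chi-square variables are independent. Then $\mathbb EX_e=1$, and for $0\le s<n_e$

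$$\Lambda_e(s)\equiv\mathbb EX_e^{1+s/2}=\frac{\Gamma\left(\frac{n_e-s}2\right)\Gamma\left(\frac{n_e+2+s}2\right)}{\Gamma\left(\frac{n_e}2\right)\Gamma\left(\frac{n_e+2}2\right)}\;P_{s/2}\left(\frac2{T_e}-1\right),\tag{21}$$

where $P_{s/2}$ is the Legendre function. The moment is infinite for $s\ge n_e$. For a fixed region $i$ we multiply along the paths $[i,k]$ of the tree,

$$I_k=\prod_{e\in[i,k]}X_e,\qquad Y_i=\sum_k\rho_kI_k,\qquad\mathbb EY_i=1.\tag{22}$$

**(III) The weights.** *Choose an eigenstate with probability proportional to $w_i$. As $N\to\infty$, its weights $w_k$ converge jointly in law to $\rho_kI_k/Y_i$. Moreover, (6) converges to*

$${\cal L}(S)=\sum_i\rho_i\,\mathbb E\left[Y_i\min\left(1,S\sqrt{\rho_iY_i}\right)\right].\tag{23}$$

Multiplicative envelopes of this kind are familiar from disordered wires [23, 24], and the intensities in two coupled billiards have been calculated by supersymmetry [25]. We derive (III) directly.

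The intensities on the interior sites of region $i$ are exchangeable and average to $w_i/\rho_i$. By (16) we may therefore study the eigenvector $\psi$ of the tuned matrix. We scale it so that $\sigma^{-1}\psi_1=g_i$. By (18), $g_i$ can be taken as a real standard Gaussian vector, except that its component $x$ has modulus $\chi_3$.

The time-reversed vector $\overline{U_0\psi}$, with $U_0$ tuned, also has the eigenvalue 1. It agrees with $\psi$ in region $i$, and hence $U_0\psi=\bar\psi$ everywhere.

Orient the tree away from $i$. For $k\ne i$ let $r_k$ be the reflection matrix of the regions beyond $k$, constructed as $r$ above. It has one block for each outgoing barrier and is the identity elsewhere. Put $\sigma_k=r_k^{1/2}$ and $V_k=\sigma_kU_k\sigma_k$. Since $\sigma_k$ depends only on the regions beyond $k$, the $V_k$ are independent COE matrices, and they are independent of $g_i$.

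Write the part of $\psi$ in region $k$ as $\sigma_k(u_k,\zeta_k)$, where $u_k$ lives on the $n$ sites of the entrance barrier. The eigenvalue equation and time reversal give

$$V_k(u_k,\zeta_k)=(\bar u_k,\zeta_k).$$

Thus $\zeta_k=K_ku_k$ and ${\cal S}_ku_k=\bar u_k$, where the response matrix $K_k$ and the $n\times n$ scattering matrix ${\cal S}_k$ are functions of $V_k$.

In Appendix A we show that ${\cal S}_k$ is a COE matrix. We also show that, given ${\cal S}_k$ and for any $u$ with ${\cal S}_ku=\bar u$, the vector $K_ku$ has the law of $\|u\|\,g_k/\chi_{n+2}$. Here $g_k$ is a real standard Gaussian vector independent of $\chi_{n+2}$.

Let $j$ precede $k$, and let $c_k$ be the part of $\zeta_j$ on the sites of their barrier $e$, with $\zeta_i=g_i$. The wave $d_k$ which leaves $j$ towards this barrier has norm $\|c_k\|$ and is a function of $c_k$ and ${\cal S}_k$. The barrier imposes

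$$u_k=\sqrt{T_e}\,d_k\pm\sqrt{1-T_e}\;{\cal S}_ku_k.$$

For both kinds of barrier this gives $\|u_k\|^2=\mu_e\|c_k\|^2$.

Now reveal all the ${\cal S}_k$, then $g_i$, and then the $\zeta_k$ in the order of their distance from $i$. Each $u_k$ is known before $\zeta_k$ is revealed. By induction,

$$\zeta_k=\sqrt{I_k}\,g_k,\qquad I_k=\frac{\|u_k\|^2}{\chi^2_{n+2}}=I_jX_e.$$

Different barriers use different components of $g_j$, so the $X_e$ are independent and have the law (20).

The squared norm of $\psi$ in region $k\ne i$ is $I_k\|g_k\|^2+\|u_k\|^2$, with mean $N_k$. After division by $N$ it tends to $\rho_kI_k$, and so does its interior part. The same limit holds in region $i$. The regions outside a large finite subtree contribute uniformly little in the mean. Therefore $\|\psi\|^2/N\to Y_i$, which proves the first claim.

For the second claim write

$$1-\left\langle\min\left(1,\frac{\rho_iS}{\sqrt{w_i}}\right)\right\rangle=\left\langle\frac{w_i}{\rho_i}\cdot\frac{\rho_i}{w_i}\left(1-\frac{\rho_iS}{\sqrt{w_i}}\right)_+\right\rangle.$$

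The function multiplying $w_i/\rho_i$ is bounded and continuous, so the right side tends to $\mathbb E[Y_i(1-S\sqrt{\rho_iY_i})_+]$. Together with $\mathbb EY_i=1$ this gives (23).

## 5. Results

Every statement about $W(S)$ in this section holds for both its upper and its lower limit as $N\to\infty$. Except in (VIII), $S$ is small, and we write $\ell=\ln(1/S)$. The positive constants $c,C$ depend only on the tree. We begin with finitely many regions.

**(IV) Finite trees.** *Let $m$ be the largest number of one-channel barriers on any path of a finite tree. Then*

$$W(S)\asymp S^2\,\ell^{\,m}.\tag{24}$$

Choose $\eta$ smaller than the inverse number of regions. The last term in (19) then tends to zero, so $W\asymp S{\cal L}$. A finite sum is comparable to its largest term, and (23) gives

$${\cal L}(S)\asymp\sum_{i,k}\mathbb E\left[I_k\min(1,S\sqrt{I_k})\right].$$

We absorb the factor $I_k$ into the measure. This weights each $X_e$ on the path by its own value, which exchanges the degrees of freedom of the two chi-square variables in (20). The summand becomes the probability that $\upsilon\prod_eX_e^{-1/2}\le S$, where $\upsilon$ is an independent uniform variable on $[0,1]$.

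Under the new measure $X_e^{-1/2}$ has a distribution function $\asymp\min(1,t^{n_e})$. Suppose that the path has $m'$ one-channel barriers. Together with $\upsilon$ they behave, up to constants, as a product of $m'+1$ uniform variables, whose distribution function is $t\sum_{j\le m'}\ln^j(1/t)/j!$. The factors with $n_e\ge2$ have reciprocals of finite mean, and change only the constants. This proves (24).

A fractional exponent therefore requires infinitely many regions. We call the tree **hierarchical** if, for some $q<1$, the daughters of every region $i$ have total area at most $q\rho_i$. The branching and the fluxes may vary arbitrarily from place to place.

**(V) The exponent of a hierarchical tree.** *For every hierarchical tree*

$$\beta=\sup\{s\in[0,1]:Z(s)<\infty\},\qquad Z(s)=\sum_k\rho_k^{1+s/2}\prod_{e\in[o,k]}\Lambda_e(s).\tag{25}$$

The right side contains only the classical areas and the fluxes in Planck cells.

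The proof uses three estimates. Appendix B shows that the last term in (19) is, in the limit, at most $Ce^{-c/\sqrt\eta}$. We choose $\eta=(c/2\ell)^2$ and note that ${\cal L}(S)\ge\rho_o^2S$ by (6). Hence

$$c\,S{\cal L}(S)\le W(S)\le C\,\ell^3\,S{\cal L}(S).\tag{26}$$

Appendix C shows that for $0\le s\le1$

$${\cal L}(S)\le S^s\,Z(s)\,[1+CZ(s)].\tag{27}$$

Finally, keeping only the term $i=o$ in (23), we have

$${\cal L}(S)\ge\rho_o\,\mathbb E\left[Y_o;\ \rho_oY_o\ge S^{-2}\right]\ge\rho_o\sum_k\mathbb E\left[\rho_kI_k;\ \rho_o\rho_kI_k\ge S^{-2}\right].\tag{28}$$

If $Z(s)<\infty$, then (26) and (27) give $\beta\ge s$. Also $\beta\le1$, since ${\cal L}(S)\ge\rho_o^2S$.

Conversely, let $0\le s<s'<\beta$. By (26) and (28), $\mathbb E[Y_o;Y_o\ge t]\le Ct^{-s'/2}$ for large $t$, so $\mathbb EY_o^{1+s/2}$ is finite. Then

$$Z(s)=\sum_k\mathbb E(\rho_kI_k)^{1+s/2}\le\mathbb EY_o^{1+s/2}<\infty,$$

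which proves (25).

Now let every region have $b\ge1$ daughters, and let $\rho_k=(1-q)\,\omega^{|k|}$, where $|k|$ is the generation of $k$ and $q=b\omega<1$.

**(VI) Self-similar trees.** *Suppose that all barriers are identical, and put*

$$\lambda(s)=b\,\omega^{1+s/2}\Lambda(s).\tag{29}$$

*If $\lambda(1)\le1$, then $\beta=1$. Otherwise $\beta$ is the unique root in $(0,1)$ of $\lambda(\beta)=1$, and*

$$c\,S^{1+\beta}\le W(S)\le C\,S^{1+\beta}\,\ell^5.\tag{30}$$

The function $\lambda$ is convex, with $\lambda(0)=q<1$, and $Z(s)=(1-q)^{1+s/2}\sum_m\lambda(s)^m$. The value of $\beta$ thus follows from (25).

Convexity gives $1-\lambda(s)\ge(1-q)(\beta-s)/\beta$ for $s<\beta$. Taking $s=\beta-1/\ell$ in (27) we get ${\cal L}\le CS^\beta\ell^2$. With (26) this is the upper bound.

For the lower bound we weight the law of $X$ by $b(\omega X)^{1+\beta/2}$, which has mean one. Let $\Sigma_m$ be the random walk with steps $\ln(\omega X)$ under this law. Its drift $2\lambda'(\beta)$ is positive and its steps have a finite second moment. With $t=-2\ln(\rho_oS)$, the right side of (28) equals

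$$\rho_o^2\sum_m\mathbb E\left[e^{-\beta\Sigma_m/2};\ \Sigma_m\ge t\right].$$

We keep only the first passage above $t$. By Lorden's inequality [26] the mean overshoot is at most the second moment of a step divided by the drift, for every $t\ge0$. Jensen's inequality then gives ${\cal L}\ge ce^{-\beta t/2}$, which completes the proof of (30).

The condition $\lambda(\beta)=1$ has the form of Kesten's equation for the tail of a random linear recursion [27]. For one channel with $T=1$, formula (21) reduces to $\Lambda(s)=(1+s)/\cos(\pi s/2)$, and we obtain (2). As $\omega$ runs through $(0,1/b)$, the exponent takes every value in $(0,1)$. For instance, the chain $b=1$ with $\omega=(\sqrt2/3)^{4/5}$ has exactly $\beta=1/2$.

In the classical Markov models [17, 18] the fluxes also decrease from one generation to the next. This leads to a different law.

**(VII) Decreasing fluxes.** *Take the same areas. Suppose that for all large $m$ the barriers leading to generation $m$ have one channel, with $T_m\asymp e^{-\gamma m}$ and $\gamma>0$. Then*

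$$W(S)=S\exp\left[-(2+o(1))\,\ln\frac1q\,\sqrt{\frac{\ell}{\gamma}}\;\right].\tag{31}$$

Put $m_*=2\sqrt{\ell/\gamma}$ and fix $0<\varepsilon<1$. By (26) it suffices to show that $\ln{\cal L}\sim m_*\ln q$.

For the lower bound we keep the generation $m=\lceil(1+\varepsilon)m_*\rceil$ in (28), and again absorb $I_k$ into the measure. For one channel, $\mu_e\asymp T_e/(T_e^2+\phi^2)$. Under the new measure $\phi/T_e$ therefore has a density at most $C/(1+t^2)$, and $|\ln(T_eX_e)|$ has a uniformly bounded mean.

It follows that $\ln(\rho_kI_k)=\gamma m^2/2+O(m)$ in probability. The event in (28) then has probability tending to one, and ${\cal L}\ge cq^m$.

For the upper bound take $m=\lfloor(1-\varepsilon)m_*\rfloor$. Split $Y_i=Y_i'+Y_i''$, where $Y_i'$ contains the terms with $|i|+|k|\le m$. Then

$$Y_i\min(1,S\sqrt{Y_i})\le3S^{1/2}(Y_i')^{5/4}+2Y_i''.$$

The second term contributes $2\sum_{|i|+|k|>m}\rho_i\rho_k\le Cmq^m$ to (23).

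For the first term, $\mu_e\le4/T_e$ and $\mathbb E\mu_e=1$ imply $\Lambda_e(1/2)\le CT_e^{-1/4}$. The generation numbers along a contributing path sum to at most $m(m+1)/2$. By Jensen's inequality,

$$S^{1/2}\,\mathbb E(Y_i')^{5/4}\le S^{1/2}C^me^{\gamma m^2/8}\le C^mS^{\varepsilon/2}.$$

This is negligible compared with $q^m$. Letting $\varepsilon\to0$ proves (31).

In this case $\beta=0$, but the levels still repel, since $W(S)/S\to0$. The apparent exponent $\ln(W/S)/\ln S$ decreases only like $\ell^{-1/2}$.

Finally we turn to the large spacings.

**(VIII) The tail.** *For every tree of section 4, $1-W(S)\le Ce^{-cS^2}$. Hence $W$ is never the Brody distribution (1) with $\beta<1$.*

Let the root region have $d$ channels. Replacing their blocks in $\Pi$ by the identity decouples $U_o$ and changes $U$ by a matrix of rank $d$. An arc free of levels of $U$ thus contains at most $d$ levels of $U_o$, and one of its $d+1$ equal parts contains none. In the limit, the gap probability $E(S)=\int_S^\infty(1-W)\,dS'$ therefore gives

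$$1-W(S+1)\le E(S)\le(d+1)\,E_{\rm GOE}\left(\frac{\rho_oS}{d+1}\right).$$

The claim follows from the known asymptotics $\ln E_{\rm GOE}(s)\sim-\pi^2s^2/16$ of the bulk gap probability of the orthogonal ensembles [28].

## 6. Conclusions

Within the random matrix description we have related the level repulsion to the localization of the eigenstates, and derived the fractional power law which is fitted in [4]. The relation is (15) for random phase ensembles and (19) for networks of partial barriers. For hierarchical trees it gives the exponent (25) in terms of classical data, and no regular states are involved. On self-similar trees the power law of the Brody distribution is correct up to logarithms, although its tail is not.

The exponent is controlled by the rare states with a very small weight in a region, and an averaged measure of localization cannot determine it in general. To see this, multiply all areas in (VI), except that of the root, by a small factor, and give the remainder to the root. Then $\langle w_o\rangle$ is as close to one as we like, while (25) is unchanged. This does not conflict with the empirical relations in [6, 7], which concern a parameter fitted over the whole range of $S$.

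We have not calculated the value $\beta\approx0.45$ for the billiard of [4]. That would require its hierarchy of barriers, and control of the spacing distribution at intermediate $S$. The functional (6) can, however, be estimated from Poincaré Husimi functions, by taking their overlaps with the regions between the cantori. Comparing the small-$S$ behaviour of $S{\cal L}(S)$ and $W(S)$ would test the mechanism directly.

## Appendix A: The response of a single region

Let $V$ be a COE matrix, divided into its first $n$ sites and the rest. The solutions of $V(u,\zeta)=(u',\zeta)$ are $\zeta=Ku$ and $u'={\cal S}u$, where

$$K=(1-V_{22})^{-1}V_{21},\qquad{\cal S}=V_{11}+V_{12}K.$$

The matrix ${\cal S}$ is symmetric and unitary. A unitary matrix $Q$ acting on the first $n$ sites preserves the law of $V$ through $V\to Q^TVQ$. It sends $({\cal S},K)$ to $(Q^T{\cal S}Q,KQ)$, so ${\cal S}$ is a COE matrix.

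The action $({\cal S},u)\to(Q^T{\cal S}Q,Q^{-1}u)$ is transitive on the pairs with ${\cal S}u=\bar u$ and $\|u\|=1$. Indeed, we can first reach ${\cal S}=1$, after which $u$ is real and can be rotated. This action leaves $Ku$ unchanged. Hence the conditional law of $Ku$ given ${\cal S}$ is the same for all such pairs, and we may calculate it for one convenient choice $u({\cal S})$.

Tune $V$ at its first site, and let $(z,\zeta)$ be the real eigenvector of $D_\varphi VD_\varphi$ with eigenvalue 1. Then $u=D_\varphi z$ satisfies ${\cal S}u=\bar u$ and $Ku=\zeta$. Since $D_\varphi{\cal S}D_\varphi z=z$, both $\varphi$ and the direction of $z$ are determined by ${\cal S}$.

By (18), $(z,\zeta)$ is proportional to a standard Gaussian vector weighted by the square of its first component. This weighting raises the number of degrees of freedom of $\|z\|^2$ from $n$ to $n+2$. Therefore $Ku/\|u\|=\zeta/\|z\|$ has the law of $g/\chi_{n+2}$, as claimed. Inverse chi-square laws of this type are known from the theory of delay times [29].

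## Appendix B: The largest weight of an eigenstate

The weights sum to one, apart from the channel sites, whose mean weight tends to zero. By (III), the upper limit of ${\rm Prob}(\max_kw_k<\eta)$ is thus at most

$$\sum_j\rho_j\,{\rm Prob}\left(\max_kz_k\le\eta Y_j\right),\qquad z_k=\rho_kI_k,\tag{B1}$$

where the products $I_k$ start at $j$.

Removing the edges of the path $[j,o]$ leaves $|j|+1$ subtrees. Each consists of a vertex $l$ of the path and some of its descendants. If the event in (B1) occurs, then in one of these subtrees the sum of the $z_k$ is at least $J=1/(\eta(|j|+1))$ times their maximum.

Consider such a subtree, with the value $z$ at its top. Let $\tilde Y$ be the sum of the $z_k$ over those vertices for which no value on the path from the top, endpoints included, exceeds 1. Put $A=1/q-1$ and $\kappa=\ln(1/q)-1+q>0$. We claim that

$$\mathbb E\,e^{\kappa\tilde Y}\le1+Az.\tag{B2}$$

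For $z>1$ this is trivial. For $z\le1$ the values at the daughters are independent, and their means sum to at most $qz$. Induction on the depth gives

$$\mathbb E\,e^{\kappa\tilde Y}\le e^{\kappa z}e^{Aqz}=q^{-z}\le1+Az.$$

Monotone convergence extends this to infinite depth.

Suppose that the maximum in the subtree lies in $[2^{r-1}z_l,2^rz_l)$, with $r\ge1$, and that the sum is at least $J$ times the maximum. In units of $2^rz_l$ we then have $z=2^{-r}$ and $\tilde Y\ge J/2$. By (B2) this has probability at most $2^{-r}A/(e^{\kappa J/2}-1)$.

Summing over $r$, and using that a probability is at most one, we obtain $Ce^{-\kappa J/2}$ for each subtree. Generation $m$ has area at most $q^m$, so (B1) is bounded by

$$C\sum_{m\ge0}(m+1)\,q^m\exp\left(-\frac{\kappa}{2\eta(m+1)}\right)\le C'e^{-c/\sqrt\eta}.$$

The last step follows by splitting the sum at $m=\eta^{-1/2}$.

## Appendix C: The moments of $Y_i$

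Let $\tau=s/2\le1/2$ and assume $Z(s)<\infty$. Write $\Lambda_k=\prod_{e\in[o,k]}\Lambda_e(s)$, in which every factor is at least 1. We have

$$\mathbb EY_i^{1+\tau}=\sum_k\rho_k\,\mathbb E[I_kY_i^\tau].$$

Condition on the variables along the path $[i,k]$. The conditional mean of $Y_i$ is $\sum_{l\in[i,k]}R_lI_l$. Here $R_l$ is the total area of the regions whose nearest point on the path is $l$, so that $\sum_lR_l=1$.

Let $j$ be the point of the path closest to the root. By the concavity and subadditivity of $t^\tau$,

$$\mathbb E[I_kY_i^\tau]\le\mathbb E\Big[I_j\Big(\sum_{l\in[i,j]}R_lI_l\Big)^\tau\Big]+\sum_{l\in(j,k]}R_l^\tau\,\mathbb EI_l^{1+\tau}.$$

For $l\in[i,j]$ we have $\mathbb EI_l^{1+\tau}\le\Lambda_i$. By the inequalities of Hölder and Minkowski, the first term is then at most $\Lambda_i$.

In the second term $\mathbb EI_l^{1+\tau}\le\Lambda_i\Lambda_l$ and $R_l\le\rho_l/(1-q)$. A given $l$ occurs there only if $k$ is $l$ or one of its descendants, and these have total area at most $\rho_l/(1-q)$. Summing over $k$ we find

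$$\mathbb EY_i^{1+\tau}\le\Lambda_i\left[1+(1-q)^{-3/2}Z(s)\right].$$

Since $\min(1,t)\le t^s$, formula (23) gives ${\cal L}(S)\le S^s\sum_i\rho_i^{1+\tau}\,\mathbb EY_i^{1+\tau}$, and (27) follows.
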